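\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\Diamond$}}{\end{proof}}
\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\otww}{otww}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title{Twin-width can be $2^{\mathrm{fvs}}+1$ and almost $2^{\mathrm{tw}}$, but no larger}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest twin-width of a graph with a feedback vertex set of size $t$ is exactly $2^t+1$, and that the largest twin-width of a graph of treewidth $k$ lies between $(1-O(\frac{\log k}{k}))2^k$ and $2^k$. For both parameters, the previous lower and upper bounds were a factor~6 apart. We also prove that graphs of oriented twin-width $d$ have twin-width $O(d^3 2^d)$, which is optimal up to the polynomial factor.
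\end{abstract}

\section{Introduction}

Two disjoint vertex sets of a graph $G$ are \emph{red-adjacent} if there is both an edge and a non-edge between them. A \emph{$d$-sequence} starts from the partition of $V(G)$ into singletons and merges two parts at a time until one part remains, in such a way that no part is ever red-adjacent to more than $d$ others. The least $d$ for which this can be done is the \emph{twin-width} $\tww(G)$, defined by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1}.

Graphs of bounded treewidth have bounded twin-width. This applies in particular to graphs with a small \emph{feedback vertex set}, that is, a set of vertices whose deletion leaves a forest. We are interested in the best possible bounds.

\begin{question}\label{q:main}
How large can the twin-width be, given a feedback vertex set of size $t$? How large can it be, given treewidth $k$?
\end{question}

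Jacob and Pilipczuk~\cite{JP} proved the upper bound $3\cdot 2^{k-1}$ for treewidth $k$, which gives $3\cdot 2^t$ for a feedback vertex set of size $t$. Heinrich and Ra{\ss}mann~\cite{HR} refined it for tree-decompositions of small adhesion, with the same value in the worst case. Bonnet and D\'epr\'es showed that an exponential dependence cannot be avoided.

\begin{theorem}[\cite{BD}]\label{thm:BD}
If $0<\varepsilon\le 1/2$ and $t>1/\varepsilon$ is an integer, then some graph with a feedback vertex set of size $t$ has twin-width more than $2^{(1-\varepsilon)t}$.
\end{theorem}

Letting $\varepsilon$ tend to $1/t$ gives the lower bounds $2^{t-1}$ and $2^{k-2}$. This leaves a factor 6 in both halves of Question~\ref{q:main}.

A much wider gap concerns the \emph{oriented twin-width} $\otww(G)$, where a part only pays for the parts that distinguish its own vertices. The known bound is $\tww(G)\le 2^{2^{O(\otww(G))}}$~\cite{tww6}; see~\cite{GR} for a recent algorithmic use of this parameter. The graphs of Theorem~\ref{thm:BD} show that one exponential is needed, and the following was left open in~\cite{BD}.

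\begin{question}\label{q:otww}
Is twin-width at most single-exponential in oriented twin-width?
\end{question}

\paragraph*{Our contribution.}
We obtain the optimal form of Theorem~\ref{thm:BD}, for every $t$.

\begin{theorem}\label{thm:fvs}
For every $t\ge1$, the maximum twin-width of a graph with a feedback vertex set of size $t$ is exactly $2^t+1$. It is attained by a graph $G_t$ on $2^{2^{O(t)}}$ vertices.
\end{theorem}

The graph $G_t$ is a variant of the construction in~\cite{BD}, whose size is triple-exponential in $t$. It has treewidth at most $t+1$, so it gives the lower bound $2^{k-1}+1$ for treewidth $k$. A second construction gains another factor 2, and we match it with a new upper bound.

\begin{theorem}\label{thm:tw}
Every graph of treewidth at most $k\ge 1$ has twin-width at most $2^k$. As $k\to\infty$, there are graphs of treewidth at most $k$ and twin-width at least $\left(1-O\left(\frac{\log k}{k}\right)\right)2^k$.
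\end{theorem}

Adding one vertex to a graph of twin-width $d$ yields twin-width at most $2d+2$~\cite{tww1}, and the factor 2 cannot be replaced by $2-\varepsilon$~\cite{BD}. Deleting from $G_t$ a vertex of its feedback vertex set and applying Theorem~\ref{thm:fvs} shows that this bound is tight up to an additive 3.

\begin{corollary}
For every $t\ge2$, the graph $G_t$ has a vertex $x$ with $\tww(G_t)\ge 2\tww(G_t-x)-1$.
\end{corollary}

Finally, we answer Question~\ref{q:otww} positively, with the optimal base.

\begin{theorem}\label{thm:otww}
For $d\ge2$, the maximum twin-width of a graph of oriented twin-width at most $d$ is at least $2^{d-1}+1$ and at most $O(d^3 2^d)$.
\end{theorem}

We do not determine the lower-order term in Theorem~\ref{thm:tw}. The analogue of Question~\ref{q:otww} for the mixed number, also raised in~\cite{BD}, is not addressed here.

\section{Preliminaries}\label{sec:prelim}

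We write a partition sequence of an $n$-vertex graph as $\cP_0,\dots,\cP_{n-1}$, where $\cP_0$ consists of singletons, and we call the index the \emph{time}. The part containing $v$ at time $i$ is $P_i(v)$. The \emph{red degree} of a part is its number of \emph{red neighbors}, that is, of parts red-adjacent to it. Twin-width does not increase under taking induced subgraphs.

Let $G$ be a graph with a distinguished set $X$ of $t\ge1$ vertices, and put $q=2^t$. The \emph{color} of a vertex $v\notin X$ is $N(v)\cap X$, so there are $q$ colors. A part is \emph{pure} if it avoids $X$ and all its vertices have the same color, which we then call the color of the part. The \emph{quotient} $H_i$ is the graph on $\cP_i$ in which two distinct parts are adjacent if an edge of $G-X$ joins them.

A vertex $v$ is \emph{$r$-safe} at time $i$ if all the parts at distance at most $r$ from $P_i(v)$ in $H_i$ are pure. It is then $r$-safe at all earlier times. No vertex is $r$-safe at time $n-1$.

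For the rest of this section, fix a $d$-sequence of $G$, let $\Delta$ be the maximum degree of $G-X$, and set
\[ b=t(d+1),\qquad \Lambda=d+\Delta+1 .\]
The first half of the next lemma is a count already used in~\cite{BD}.

\begin{lemma}\label{lem:basic}
At every time $i$, at most $b$ parts are impure. Moreover $H_i$ has maximum degree at most $\Lambda-1$, so its balls of radius $r$ have at most $\Lambda^r$ parts.
\end{lemma}

\begin{proof}
An impure part is equal or red-adjacent to $P_i(x)$ for some $x\in X$. Now let $v\notin X$. A neighbor of $P_i(v)$ in $H_i$ that is not a red neighbor contains a neighbor of $v$ in $G-X$, so there are at most $\Delta$ such parts. Parts contained in $X$ are isolated in $H_i$.
\end{proof}

A \emph{sweep} of a graph $F$ is a map $\rho\colon V(F)\to\mathbb Z$. Its \emph{width} is the maximum, over $j\in\mathbb Z$, of the number of edges $yz$ with $\rho(y)\le j\le\rho(z)$. The next proof is the usual path-removal argument for the cutwidth of trees.

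\begin{lemma}\label{lem:sweep}
If $F$ has a sweep of width at most $w$, then every ball of radius $r$ in $F$ has at most $(2r+1)^w$ vertices.
\end{lemma}

\begin{proof}
Passing to a breadth-first search tree of the ball, it suffices to bound the size of a tree of diameter at most $2r$. We use induction on $w$. If the tree has an edge, then $w\ge1$. Take a path between two distinct vertices that minimize and maximize $\rho$. Deleting its edges leaves at most $2r+1$ subtrees, and $\rho$ has width at most $w-1$ on each of them.
\end{proof}

In our constructions, $G-X$ has a distinguished induced rooted tree $T$, whose vertices we call \emph{nodes}. A node is \emph{ripe} when it shares its part with another node. We let $\tau(v)$ be the first time at which $v$ is ripe.

\begin{lemma}\label{lem:escape}
Let $Y$ be a complete binary tree of depth $\ell\ge 1$ contained in $T$.
\begin{enumerate}
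\item[(i)] If at every time $j\le\max_{y\in V(Y)}\tau(y)$ the ripe nodes of $Y$ lie in at most $m$ parts, then $2^\ell\le(2\ell+1)^{6m\Lambda}$.
\item[(ii)] If $2^\ell>(2\ell+1)^{6b\Lambda^{r+1}}$, then some node $p$ of $Y$ is $r$-safe at time $\tau(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $j$, and let $yz$ be an edge of $Y$ with $\tau(y)\le j\le\tau(z)$. Then $P_j(z)$ is equal or adjacent to $P_j(y)$, so it is one of at most $m\Lambda$ parts. Each of them is a union of at most two parts of $\cP_{j-1}$, and hence contains at most two nodes $z$ with $\tau(z)\ge j$. As $Y$ is subcubic, $\tau$ is a sweep of $Y$ of width at most $6m\Lambda$. We conclude by Lemma~\ref{lem:sweep}.

(ii) Otherwise, the part of a ripe node of $Y$ is always within distance $r$ of an impure part. Then (i) applies with $m=b\Lambda^r$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:fvs}}

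\textbf{Construction of $G_t$.}
Let $G(t,N,D)$ consist of an independent set $X$ of size $t$ and a rooted tree $T$ with all its leaves at depth $D$. The root has color $\emptyset$, and every internal node has exactly $N$ children of each color. The graphs of~\cite{BD} have $N=1$. Let $\ell$ be the least positive integer with
\[ 2^\ell>(2\ell+1)^{6t(q+1)(4q+2)^5},\]
and set $G_t=G(t,3,\ell+4)$. Since $\ell=2^{O(t)}$, this graph has $2^{2^{O(t)}}$ vertices.

\begin{lemma}\label{lem:fvs-lb}
$G_t$ has twin-width at least $q+1$.
\end{lemma}

\begin{proof}
Suppose that $G_t$ has a $q$-sequence. Then $b=t(q+1)$ and $\Lambda=4q+2$. By Lemma~\ref{lem:escape}(ii), some node $p$ of depth at most $\ell$ is 4-safe at time $j=\tau(p)$. Thus, up to time $j$, all the nodes within distance 4 of $p$ in $T$ lie in pure parts. Before time $j$, the set $\{p\}$ is a part.

Let $z\ne p$ be a node of $P_j(p)$. Two nodes have at most one common neighbor in $T$, so at least $3q-1$ children of $p$ are non-adjacent to $z$. They lie in $P_j(p)$ or in its red neighbors. As $3q-1>q+1$, two of them, $v$ and $v'$, share a part at time $j$. The merge at time $j$ only adds $p$ to a part, so they already share a part at time $j-1$.

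Let $c$ be the color of $v$ and $v'$, and fix a color $a\ne c$. For an internal node $y$ and a color $e$, let $y_e$ be a fixed child of $y$ of color $e$. We write $y_{ef}$ for $(y_e)_f$, and so on. Call a part \emph{special} if it is $\{p\}$, or if it is pure of color $a$ or $c$.

\begin{claim}\label{clm:special}
Before time $j$, let $P$ be a non-singleton part of color $a$ or $c$ that contains a descendant $y$ of $p$ at distance at most 3 from $p$. Then $P$ has at most two special red neighbors.
\end{claim}

\begin{claimproof}
Let $y'\in P\setminus\{y\}$. For each color $e\notin\{a,c\}$, some child of $y$ of color $e$ is non-adjacent to $y'$. The parts of these children are $q-2$ distinct non-special red neighbors of $P$.
\end{claimproof}

\begin{claim}\label{clm:five}
The nodes $v,v_c,v_{ac},v_a,v_{ca}$ lie in five distinct parts at time $j-1$.
\end{claim}

\begin{claimproof}
Otherwise, consider the first time at which two of them share a part $P$. Exactly one pair does so, and its two nodes have the same color. For each possible pair, the table lists three nodes that are adjacent to exactly one node of the pair.
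\[
\begin{array}{c|c}
\text{pair in } P & \text{distinguishing nodes}\\ \hline
v,\ v_c & p,\ v_a,\ v_{ca}\\
v,\ v_{ac} & p,\ v_c,\ v_{aca}\\
v_c,\ v_{ac} & v,\ v_a,\ v_{ca}\\
v_a,\ v_{ca} & v,\ v_c,\ v_{ac}
\end{array}
\]
In each row, the three nodes lie in distinct special parts other than $P$. This contradicts Claim~\ref{clm:special}.
\end{claimproof}

Let $i\le j-1$ be the time at which $v$ and $v'$ are merged. By Claim~\ref{clm:five}, neither $v_c$ nor $v_{ac}$ is in $P_i(v)$. Hence $P_i(v)$ is red-adjacent to the parts of $v_c$, $v_a$, and $v'_a$, and Claim~\ref{clm:special} forces $P_i(v_a)=P_i(v'_a)$.

The merge at time $i$ involves parts of color $c$, so $v_a$ and $v'_a$ share a part at time $i-1$ as well. That part is red-adjacent to $P_{i-1}(v)$, $P_{i-1}(v')$, and $P_{i-1}(v_{ac})$. These are three distinct special parts, contrary to Claim~\ref{clm:special}.
\end{proof}

For the upper bound, we first fold the tree onto a tree of degree at most $q$ without mixing colors. We then absorb the folded tree from the root down.

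\begin{lemma}\label{lem:fvs-ub}
If $G$ has a feedback vertex set $X$ of size $t\ge1$, then $\tww(G)\le q+1$.
\end{lemma}

\begin{proof}
By adding vertices, we may assume that $T=G-X$ is a tree, rooted at a vertex $r$ of degree 1. The vertices of $X$ remain singletons until $T$ is a single part. At that point only $t+1$ parts are left, and we finish arbitrarily.

Let $H$ be the current quotient, restricted to the parts inside $T$. A vertex $x\in X$ \emph{splits} a part if it has both a neighbor and a non-neighbor in it. The red degree of a part inside $T$ is at most its degree in $H$ plus the number of vertices of $X$ that split it. A merge never increases the degree in $H$ of a third part.

A \emph{pendant tree} is an induced rooted subtree of $H$ in which only the root may have outside neighbors. These neighbors are its \emph{anchors}. A \emph{branch} is a pendant tree of pure parts in which every part and its children have pairwise distinct colors. In particular, every part of a branch has at most $q-1$ children.

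Take two disjoint non-adjacent branches whose roots have the same color, with at most two anchors in total. We \emph{zip} them as follows. For each color that appears among the children of both roots, recursively zip the two corresponding subbranches, whose anchors are the two roots. Then merge the roots. The result is a branch. Every part created on the way is pure and has degree at most $(q-1)+2=q+1$ in $H$.

\medskip\noindent\emph{Phase 1.}
For $v\ne r$, we recursively contract the subtree of $v$ into a branch whose root contains $v$. Treat the children of $v$ one at a time. After each of them, zip the new branch with the earlier branch of the same root color, if there is one. This leaves at most $q$ branches anchored at $\{v\}$, with distinct root colors.

If no root has the color of $v$, we are done. Otherwise let $Z$ be that root. Zip each subbranch rooted at a child of $Z$ with the branch of the same root color anchored at $\{v\}$, if there is one. Then merge $Z$ and $\{v\}$. The new part is the root of a branch and has degree at most $q$.

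Throughout this phase, the non-singleton parts are pure and have degree at most $q+1$. Consider a singleton $\{v\}$, which can only be red-adjacent to non-singletons. Before its treatment it has no red neighbor. During its treatment, its red neighbors are among at most $q$ finished roots and the part of the current child. Afterwards it has degree at most $q$ in $H$. At the end of the phase, $T-r$ is a branch anchored at $\{r\}$.

\medskip\noindent\emph{Phase 2.}
Fix $x\in X$. A \emph{type} is a pair of colors that differ only in $x$, so there are $q/2$ types. A \emph{bough of type $K$} is a pendant tree whose root only contains vertices with color in $K$, and in which the children of the root are roots of branches and have distinct colors outside $K$. The root of a bough has at most $q-2$ children, and only $x$ can split it. We use two operations.

\begin{enumerate}
\item[(a)] \emph{Two disjoint non-adjacent boughs of the same type, with at most two anchors in total, can be contracted into one bough.} Zip their subbranches of equal root color, and merge the roots. The new root has red degree at most $(q-2)+2+1$.

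\item[(b)] \emph{A branch with one anchor can be contracted into a bough, using at most one impure part at a time.} Let $K$ be the type containing the color of the root. The parts reachable from the root through colors of $K$ form a downward path $Z_0,\dots,Z_m$, and the subtree of $Z_m$ is a bough. For $i=m-1,\dots,0$, zip the subbranches of the current bough with the equally colored subbranches at the other children of $Z_i$, and merge the root of the bough with $Z_i$. Each new root has red degree at most $(q-2)+1+1$.
\end{enumerate}

Apply (b) to the branch from Phase 1, and set $R=\{r\}$. We maintain that the components of $H-R$ are boughs of distinct types anchored at $R$. Call their roots \emph{registered}.

While there is a registered root $Z$, treat the subbranches at its children one at a time. Turn the subbranch into a bough by (b); its type differs from that of $Z$. If a root of that type is registered, combine the two boughs by (a), which is possible as their anchors are among $R$ and $Z$. In either case, register the resulting root. When all the subbranches are treated, merge $Z$ into $R$. This restores the invariant and decreases the number of parts.

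All the neighbors of $R$ in $H$ are registered, so $R$ has red degree at most $q/2+t\le q$. The impure parts inside $T$ are among $R$, at most $q/2$ registered roots, and one further part. Hence each vertex of $X$ has red degree at most $q/2+2\le q+1$. All other parts were bounded above, and the process ends with $R=V(T)$.
\end{proof}

Lemmas~\ref{lem:fvs-lb} and~\ref{lem:fvs-ub} prove Theorem~\ref{thm:fvs}.

\section{Proof of Theorem~\ref{thm:tw}}

The upper bound follows the procedure of Jacob and Pilipczuk~\cite{JP}. The saving comes from ignoring adjacency to the parent from the start.

\begin{lemma}\label{lem:tw-ub}
If $G$ has treewidth at most $k\ge1$, then $\tww(G)\le2^k$.
\end{lemma}

\begin{proof}
Put $q=2^{k-1}$. Take a connected chordal supergraph of $G$ on $V(G)$ with clique number at most $k+1$, and a perfect elimination ordering of it. For every vertex $v$ but the last, let its \emph{parent} $\pi(v)$ be the first of its later neighbors, and let $A_v$ be the set of its other later neighbors. The last vertex is the root, and its set $A_v$ is empty. Then $|A_v|\le k-1$. Let $D_v$ consist of $v$ and its descendants. Since the later neighbors of a vertex form a clique, every edge joins a vertex to one of its ancestors, and all the neighbors of $D_v$ outside $D_v$ lie in $A_v\cup\{\pi(v)\}$.

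We \emph{process} $v$ by building a list $\cB_v$ of parts inside $D_v$. The vertices of a listed part have the same neighborhood in $A_v$, and distinct parts have distinct neighborhoods, so $|\cB_v|\le q$. To \emph{insert} a part is to merge it with the listed part that has the same neighborhood in $A_v$, or to append it if there is none. For each child $u$ of $v$ in turn, process $u$, and then transfer the parts of $\cB_u$ to $\cB_v$ by inserting them one by one. This is legitimate because, within $D_u$, the neighborhood in $A_u$ determines the neighborhood in $A_v$. Finally insert $\{v\}$. Processing the root contracts $G$ to one part.

At any moment, the owners of the non-empty lists lie on one path from the root, and all unlisted vertices are singletons. The only unlisted vertices that can be red-adjacent to a part of $\cB_v$ are $v$ and $\pi(v)$. Thus the red neighbors of an unlisted vertex lie in its own list and in the list of one child, and there are at most $2q$ of them.

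Edges between two different lists only exist during a transfer from one to the other. Outside a transfer involving its list, a listed part therefore has red degree at most $(q-1)+2\le2q$. During a transfer from $\cB_u$ to $\cB_v$, the partition is unchanged until the first merge. From then on, the two lists hold at most $2q-1$ parts in total. These can be red-adjacent only to each other, to $v$, and to $\pi(v)$, so their red degree is at most $2q$.
\end{proof}

We turn to the lower bound. Let $k$ be large, and set
\[ t=k-1,\qquad q=2^t,\qquad M=\lceil 8\ln t\rceil,\qquad s=\left\lceil\Big(1-\frac{8M+1}{t}\Big)q\right\rceil .\]
We may assume that $t>8M+1$ and $2\le s\le q$.

\medskip\noindent\textbf{Construction of $G^*_k$.}
Start from $G(t,2q,D)$, with tree $T$, where $D$ is chosen below. For every node $u$ and every $x\in X$, add a new rooted tree $\Gamma_{u,x}$ with all its leaves at depth $2q$. Its root has color $\emptyset$, and each of its internal vertices has one child of each color that does not contain $x$. Join all its vertices to $u$. Let $\Gamma_u$ be the union of the trees $\Gamma_{u,x}$ over $x\in X$. The word \emph{node} still refers to vertices of $T$ only.

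\medskip
The graph $G^*_k$ has treewidth at most $t+1=k$. Indeed, take tree-decompositions of width 1 of $T$ and of every $\Gamma_{u,x}$. Add $X$ to the bags of $T$. Add $(X\setminus\{x\})\cup\{u\}$ to the bags of $\Gamma_{u,x}$, and attach this decomposition to a bag of $T$ containing $u$.

\begin{lemma}\label{lem:tw-lb}
If $D$ is large enough, then $\tww(G^*_k)\ge2s-2$.
\end{lemma}

\begin{proof}
Suppose that $G^*_k$ has a $d$-sequence with $d=2s-3\le2q-3$. The constants $b$ and $\Lambda$ of Section~\ref{sec:prelim} do not depend on $D\ge 2$. We first show that the trees $\Gamma_{u,x}$ prevent distant ripe nodes from being merged, which rules out zipping. We then show that $T$ cannot be contracted under this restriction.

A \emph{core} at time $i$ is a non-empty set $\cC$ of pure parts such that the closed neighborhood in $H_i$ of every member of $\cC$ contains members of $\cC$ of at least $s$ colors. For a node $u$, let $\cN_i(u)$ be the set of parts of $\cP_i$ that meet $\Gamma_u$. No other node has a neighbor in $\Gamma_u$. So if $u$ is ripe at time $i$, every member of $\cN_i(u)$ is equal or red-adjacent to $P_i(u)$, and $|\cN_i(u)|\le d+1\le2q$.

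\begin{claim}\label{clm:core}
If $u$ is ripe and 1-safe at time $i$, then $\cN_i(u)$ contains a core.
\end{claim}

\begin{claimproof}
All the members of $\cN_i(u)$ are pure. Fix $x\in X$. For $0\le j\le 2q$, consider the set of parts that contain a vertex of $\Gamma_{u,x}$ of depth at most $j$. These $2q+1$ sets are nested and have size between 1 and $2q$, so two consecutive ones are equal. Call this set $\cC_x$. The closed neighborhood of any member of $\cC_x$ contains a member of $\cC_x$ of each color not containing $x$. In particular $|\cC_x|\ge q/2$.

Set $\lambda=2qM/t<q/2$. Initially, all the members of $\cN_i(u)$ and all the elements of $X$ are \emph{alive}. Apply the following rules, one deletion at a time, for as long as possible.
\begin{itemize}
\item Delete a part if it belongs to $\cC_x$ for fewer than $M$ alive elements $x$.
\item Delete $x$ if at least $\lambda$ members of $\cC_x$ have been deleted.
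\end{itemize}
Count the pairs $(x,P)$ such that $P\in\cC_x$ was deleted while $x$ was alive. There are at most $2q(M-1)<\lambda t$ of them, and each deleted $x$ accounts for at least $\lambda$. Hence some $x$ survives. As $|\cC_x|>\lambda$, the set $\cC$ of surviving parts is non-empty.

Let $P\in\cC$, and let $Z$ be a set of $M$ surviving elements $x$ with $P\in\cC_x$. Call a color \emph{missing} if no member of $\cC$ in the closed neighborhood of $P$ has that color. If $a$ is missing, then for every $x\in Z\setminus a$, the set $\cC_x$ has a deleted member of color $a$. Each $\cC_x$ with $x\in Z$ has fewer than $\lambda$ deleted members. So at most $M\lambda/(M/4)=8Mq/t$ missing colors satisfy $|Z\setminus a|\ge M/4$.

By Hoeffding's inequality, $\Pr[\mathrm{Bin}(M,1/2)\le M/4]\le e^{-M/8}\le 1/t$. Thus at most $q/t$ colors satisfy $|Z\setminus a|<M/4$. In total, at most $(8M+1)q/t$ colors are missing, and $\cC$ is a core.
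\end{claimproof}

\begin{claim}\label{clm:rigid}
Let $u,u'$ be nodes that share a part and are 1-safe at time $j$. If both are ripe at time $i\le j$, then $P_i(u)$ and $P_i(u')$ are at distance at most 2 in $H_i$.
\end{claim}

\begin{claimproof}
Suppose not. Then $\cN_i(u)$ and $\cN_i(u')$ are disjoint, and by Claim~\ref{clm:core} each contains a core. Follow the two cores up to time $j$, replacing each member by the current part that contains it. These parts remain pure, so we keep two cores. Each has at least $s$ members. At time $j$ both lie among $P_j(u)$ and its red neighbors, and $d+1<2s$, so they intersect.

When they first intersect, their only common member is the newly created part $Q$. It contains a vertex of $\Gamma_u$ and a vertex of $\Gamma_{u'}$, and these have no common neighbor outside $X$. Thus all the neighbors of $Q$ in the quotient are red neighbors. There are at least $s-1$ of them in each core, so $d\ge2s-2$, a contradiction.
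\end{claimproof}

We now fix the constants, none of which depends on $D$. Let $w=2b\Lambda^5$. As $d<2q$, we can choose $L$ with $(2q/d)^L>(2L+1)^w$. Set $m=(2L+1)^w$, choose $\ell$ with
\begin{equation}\label{eq:ell}
2^\ell>(2\ell+1)^{6m\Lambda^3},
\end{equation}
and set $h=(m+1)\ell$. By Lemma~\ref{lem:escape}(ii), if $D$ is large enough, some node $p$ of depth at most $D-h$ is $(h+1)$-safe at time $i_0=\tau(p)$.

Consider time $i_0$. If an internal node $u$ is ripe, then at least $2q-1$ of its children of any given color lie in $P_{i_0}(u)$ or in its red neighbors. As $2q-1>d+1$, two of them share a part, and so they are ripe too. Starting from $p$, we thus obtain a subtree $S$ of depth $h$, in which every node of depth less than $h$ has, for each color, two children of that color in a common part. All the nodes of $S$ are ripe and 1-safe at time $i_0$.

Let $F$ be the graph on the parts of $\cP_{i_0}$ that meet $S$, where two distinct parts are adjacent if an edge of $S$ joins them. Two siblings have only one common neighbor in $T$, and that neighbor is ripe. Hence adjacent parts of $F$ are red-adjacent, and $F$ has maximum degree at most $d$.

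\begin{claim}\label{clm:sweep}
$F$ has a sweep of width at most $w$.
\end{claim}

\begin{claimproof}
Let $\rho(P)>i_0$ be the first time at which the vertices of $P$ are not 1-safe. Fix $j$, and consider an edge $PQ$ of $F$ with $\rho(P)\le j\le\rho(Q)$. At time $j$, the part containing $Q$ is within distance 2 of an impure part. So at time $j-1\ge i_0$, the set $Q$ is contained in one of at most $2b\Lambda^2$ parts, and its vertices are still 1-safe. By Claim~\ref{clm:rigid}, the sets $Q$ that lie in the same one of these parts are pairwise at distance at most 2 in $H_{i_0}$. This leaves at most $2b\Lambda^4$ choices for $Q$, and at most $w$ for the edge.
\end{claimproof}

By Lemma~\ref{lem:sweep}, the graph $F$ has polynomial growth. As usual, this yields a ball with a small boundary. We use $d<2q$ to trap a binary tree inside such a ball.

\begin{claim}\label{clm:trap}
$S$ contains a complete binary tree $Y$ of depth $\ell$ that meets at most $m$ parts of $\cP_{i_0}$.
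\end{claim}

\begin{claimproof}
Let $B$ be the ball of radius $L$ around $P_{i_0}(p)$ in $F$, so that $|B|\le m$. The \emph{level} of a part of $F$ is the least depth in $S$ of a node of $S$ that it contains. For some $g\in\{0,\ell,\dots,m\ell\}$, no part of $B$ has its level in $\{g+1,\dots,g+\ell\}$. Let $F'$ be the subgraph of $F$ induced by the parts of $B$ of level at most $g$. Let $B_r$ be the ball of radius $r$ around $P_{i_0}(p)$ in $F'$. Since $|B_L|\le m<(2q/d)^L$, there is an $r<L$ with
\[ d\,|B_{r+1}|<2q\,|B_r| .\]

Start with $R=B_r$, and repeatedly remove from $R$ a part that has at least $q$ neighbors in $F'$ outside the current set $R$. If $R$ became empty, we would have counted $q|B_r|$ distinct edges of $F'[B_{r+1}]$. But this graph has at most $d|B_{r+1}|/2$ edges. So we stop with $R\ne\emptyset$. Each $P\in R$ now has fewer than $q$ neighbors in $F'-R$, so there is a color $a(P)$ that none of them has.

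Let $y$ be a node of $S$, of depth less than $g+\ell$, in a part $P\in R$. Its two children in $S$ of color $a(P)$ lie in a part $Q$ that is equal or adjacent to $P$ in $F$. As $r<L$, we have $Q\in B$. The level of $Q$ is at most $g+\ell$, hence at most $g$. So $Q$ is in $F'$, and therefore in $R$. Starting from a node of depth at most $g$ in a part of $R$, we can repeat this for $\ell$ generations. The resulting tree $Y$ only meets parts of $R$.
\end{claimproof}

All the nodes of $Y$ are ripe and 1-safe at time $i_0$. By Claims~\ref{clm:rigid} and~\ref{clm:trap}, at every time $i\le i_0$ the ripe nodes of $Y$ lie in at most $m\Lambda^2$ parts. Lemma~\ref{lem:escape}(i) now contradicts~\eqref{eq:ell}.
\end{proof}

Since $2s-2=(1-O(\frac{\log k}{k}))2^k$, Lemmas~\ref{lem:tw-ub} and~\ref{lem:tw-lb} prove Theorem~\ref{thm:tw}.

\section{Oriented twin-width}

A part $Q\ne P$ is an \emph{out-neighbor} of $P$ if some vertex of $Q$ has both a neighbor and a non-neighbor in $P$. The parameter $\otww(G)$ is the least $d$ such that $G$ has a partition sequence in which every part always has at most $d$ out-neighbors~\cite{tww6}.

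As in~\cite{BD}, we have $\otww(G_t)\le t+1$. Indeed, contract $T$ bottom-up, merging fully contracted sibling subtrees with each other and finally with their parent. Every non-singleton part then has at most one neighbor in $T$ outside itself, and $t+1$ parts remain at the end. Thus $G_{d-1}$ gives the lower bound of Theorem~\ref{thm:otww}.

For the upper bound, fix a graph $G$ on $n\ge2$ vertices and a sequence witnessing $\otww(G)\le d$. We first check that an argument of Bonnet, Foucaud, Lehtil\"a, and Parreau~\cite{BFLP} carries over to the oriented setting. The \emph{trace} of a vertex $v$ on a set $A$ is $N(v)\cap A$.

\begin{lemma}\label{lem:traces}
There are at most $(d+1)2^{d+2}|A|$ distinct traces on any non-empty $A\subseteq V(G)$.
\end{lemma}

\begin{proof}
We use induction on $|A|$, the case $|A|=1$ being clear. Consider the first time at which a part $P$ contains two vertices $a,a'$ of $A$. Removing $a$ from $A$ identifies the pairs of traces that differ only in $a$. In each such pair, one trace contains exactly one of $a,a'$. A vertex with that trace lies in $P$ or in an out-neighbor of $P$, hence in one of at most $d+1$ parts $Q$. Such a part $Q$ and its out-neighbors contain at most $d+2$ vertices of $A$, and the traces of the vertices of $Q$ agree on the rest of $A$. So there are at most $(d+1)2^{d+2}$ such pairs.
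\end{proof}

The next proof has the same outline as the grid minor theorem of~\cite{tww1}, which goes back to Guillemot and Marx~\cite{GM}: merge intervals greedily, then refine them. We replace the Marcus--Tardos theorem by a bound linear in $d$, and we control the refinement with Lemma~\ref{lem:traces}.

\begin{lemma}
With $c=12(d+1)$, we have $\tww(G)\le(c+2)(2c+3)(d+1)2^{d+2}$.
\end{lemma}

\begin{proof}
Order the vertices as $v_1,\dots,v_n$ so that every part of the fixed sequence is an interval. We view $g\in\{1,\dots,n-1\}$ as the \emph{gap} between $v_g$ and $v_{g+1}$. It is \emph{closed} when these vertices share a part, so each merge closes exactly one gap.

Gaps $g,g'$ form a \emph{corner} if the adjacency matrix, restricted to rows $v_g,v_{g+1}$ and columns $v_{g'},v_{g'+1}$, has two distinct rows and two distinct columns. We use the following fact from~\cite{tww1}: a submatrix on consecutive rows and consecutive columns that contains no corner has all its rows equal or all its columns equal.

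A \emph{division} $\cJ$ is a partition of the gaps into intervals. Two distinct intervals are \emph{linked} if a gap of one forms a corner with a gap of the other.

\begin{claim}\label{clm:links}
Every division $\cJ$ has at most $2(d+1)|\cJ|$ linked pairs.
\end{claim}

\begin{claimproof}
Order the intervals by the time at which all their gaps become closed, and consider that time for $J\in\cJ$. All the vertices incident to gaps of $J$ then lie in one part $P$. A later interval $J'$ linked to $J$ has a gap incident to a vertex of a part $Q$, where $Q$ is $P$ or an out-neighbor of $P$. Since $J'$ also has an open gap, it contains one of the at most two gaps that bound $Q$. So $J$ is linked to at most $2(d+1)$ later intervals.
\end{claimproof}

A division with $m\ge2$ intervals has at least $m/3$ disjoint pairs of consecutive intervals. By Claim~\ref{clm:links}, one of these pairs has at most $c$ links in total. Merging it does not increase the number of links of any other interval. Call an interval \emph{long} if it has at least two gaps, and \emph{short} otherwise. We thus get a chain of divisions, from the finest to the coarsest, in which every long interval has at most $c$ links.

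For a set $J$ of gaps, put $V_J=\{v_g:g\in J\}$. For an interval $J$ of a division $\cJ$ in the chain, let $O_J$ be the complement in $V(G)$ of the union of $V_J$ and of the sets $V_{J'}$ with $J'$ long and linked to $J$. Let $\cQ(\cJ)$ be the partition of $V(G)$ obtained by splitting each $V_J$ according to the traces on $O_J$, and adding the part $\{v_n\}$. It has three properties.

\begin{enumerate}
\item \emph{The partition $\cQ(\cJ)$ gets coarser along the chain.} Indeed, the sets $V_J$ grow and the sets $O_J$ shrink.

\item \emph{In any refinement of $\cQ(\cJ)$, two red-adjacent parts lie in sets $V_J,V_{J'}$ where $J,J'$ are long, and equal or linked.} Indeed, $v_n$ and the vertex of any short interval other than $J$ belong to $O_J$, so they have no red neighbor inside $V_J$. If $J\ne J'$ are not linked, then $V_{J'}\subseteq O_J$ and $V_J\subseteq O_{J'}$, so no part inside $V_J$ is red-adjacent to a part inside $V_{J'}$.

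\item \emph{Each $V_J$ is split into at most $\kappa=(2c+3)(d+1)2^{d+2}$ parts.} We may assume that $J$ is long. The gaps outside $J$ and its linked intervals form at most $c+2$ maximal intervals $I$. For each of them, the submatrix $V_J\times V_I$ has no corner, so each of its rows is determined by its first entry. Let $A$ consist of the first vertex of each $V_I$, the vertices of the short intervals linked to $J$, and $v_n$. Then $|A|\le2c+3$, and within $V_J$ the trace on $A$ determines the trace on $O_J$. We conclude by Lemma~\ref{lem:traces}.
\end{enumerate}

For consecutive divisions $\cJ,\cJ'$ of the chain, pass from $\cQ(\cJ)$ to $\cQ(\cJ')$ by merges in any order. Meanwhile, every $V_J$ with $J\in\cJ'$ holds at most $\kappa$ parts, except for the newly formed one, which holds at most $2\kappa$. By the second property, all red degrees are at most $(c+2)\kappa$. The first partition consists of singletons and the last one has at most three parts, which we merge arbitrarily.
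\end{proof}

This completes the proof of Theorem~\ref{thm:otww}.

\end{document}
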